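\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb,cite}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dmn}{dom}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\kappa}{\varkappa}
\newcommand{\Real}{\mathbb R}
\newcommand{\Comp}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Coulomb-type potentials on graphs: a short proof]
{Coulomb-type potentials on quantum graphs: a short proof of the norm resolvent convergence}
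\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 34L40, 81Q35; Secondary 34B45, 81Q10}
\keywords{Quantum graph, Coulomb potential, $\delta'$-potential, half-bound state, quasi-derivative, norm resolvent convergence}

\begin{abstract}
Golovaty proved that Schr\"odinger operators on a star graph with cut-off Coulomb potentials and $\delta$- and $\delta'$-like terms converge in the norm resolvent sense if the cut-off satisfies a balance condition. We give a short proof of this theorem based on Gronwall's inequality, Green's formula and linear algebra, with no asymptotic expansions or correctors. The proof improves the rate from $\eps^{1/4}$ to $\eps^{1/2}$. It also supplies a term that must be added to the vertex conditions when the $\delta'$-like potential reaches beyond the cut-off radius. A few more lines show that the operators converge even if the balance condition fails.
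\end{abstract}

\maketitle

\section{Introduction}

A Schr\"odinger expression on a metric graph has many self-adjoint realizations, which differ in their vertex conditions \cite{BK,KS}. One way to single out a realization is to concentrate regular potentials near a vertex and pass to the limit. The scaling $\eps^{-1}U(x/\eps)$ leads to the $\delta$ coupling \cite{Exner}. For the scaling $\eps^{-2}V(x/\eps)$, the limit is determined by the zero-energy resonances of $V$; see \cite{GH} for the line and \cite{Manko,EM} for star graphs. Related problems on graphs with shrinking edges are treated in \cite{BLS} by uniform bounds and Lagrangian geometry, and in \cite{Cacciapuoti} by a Kre\u{\i}n-type formula.

The Coulomb potential raises the same question of choice \cite{FLM,Kurasov}, with the added difficulty that the derivatives of wave functions grow logarithmically at the singular point. Golovaty combined a cut-off Coulomb potential with both scalings and found the limit operator, first on the line \cite{G19} and then on a star graph \cite[Theorem~1]{G}. His proof, the only one we know, constructs an approximate solution of the resolvent equation. Four boundary value problems are solved on the rescaled core of the graph, with the help of the Fredholm alternative. The inner expansion is then glued to the outer solution by a further corrector, and the remainder is estimated using the Coulomb asymptotics from \cite[Lemma~2]{G19}.

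The proof given here constructs no approximate solution. Let $H_\eps$ be the regularized operator and $\cH$ its expected limit. A bound for the difference of their resolvents amounts to a bound for
\[
(H_\eps y,z)-(y,\cH z),\qquad y\in\dmn H_\eps,\quad z\in\dmn\cH,
\]
in the graph norms. Up to a small error, this expression is the Wronskian of $y$ and $z$ at the boundary of the core. Inside the core, every $y$ of bounded graph norm is close to a rescaled half-bound state. Integration by parts then shows that $y$ almost satisfies the vertex conditions of $\cH$, so the Wronskian is small.

The tools are known. The regularization of $1/x$ by a quasi-derivative is due to Atkinson, Everitt and Zettl \cite{AEZ}; see also \cite{SS,GM}. Writing a resolvent difference as a boundary form is a standard device, developed systematically in \cite{LS}. Integration against a half-bound state produces the solvability conditions in \cite{EM,G19,G}. Our contribution is to apply it to $y$ itself, after an a priori estimate, which makes the expansion unnecessary.

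Section~\ref{SecResults} states the results and compares them with those of \cite{G}, two of whose statements need a correction. Sections~\ref{SecSA} and~\ref{SecProof} contain the whole proof of the convergence theorem, including the self-adjointness of the limit, and use no results from the papers above. Section~\ref{SecGeneral} removes the balance condition.

\section{Main results and discussion}\label{SecResults}

Let $\cG$ be the star graph with $n$ edges, each identified with $[0,\infty)$. We regard functions on $\cG$ as $\Comp^n$-valued functions of $x>0$, and potentials as real diagonal matrix functions. We write $\la\cdot,\cdot\ra$ and $|\cdot|$ for the inner product and norm of $\Comp^n$, and $(\cdot,\cdot)$ and $\|\cdot\|$ for those of $L^2(\cG)$. Inner products are linear in the first argument. The Kirchhoff conditions read $B\phi=0$, where
\[
B\phi=\Big(\phi_1(0)-\phi_2(0),\ \dots,\ \phi_{n-1}(0)-\phi_n(0),\ \sum_{k=1}^n\phi_k'(0)\Big).
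\]

Put $Q(x)=K/x$, where $K=\diag(q_1,\dots,q_n)$ is real. Let $\kappa$, $U$, $V$ be bounded measurable potentials of compact support, with $\kappa=0$ on $(1,\infty)$. Fix $b\ge1$ such that $U=V=0$ on $(b,\infty)$. For $0<\eps\le 1/(2b)$, set
\[
W_\eps(x)=Q_\eps(x)+\frac1{\eps^2}V\Big(\frac x\eps\Big)+\frac1\eps U\Big(\frac x\eps\Big),
\qquad
Q_\eps(x)=\begin{cases}
Q(x), & x>\eps,\\
\frac{\ln\eps}{\eps}\,\kappa\big(\frac x\eps\big), & x<\eps.
\end{cases}
\]
The operator
\[
H_\eps\phi=-\phi''+W_\eps\phi,\qquad \dmn H_\eps=\{\phi\in W_2^2(\cG)\colon B\phi=0\},
\]
is self-adjoint, being a bounded symmetric perturbation of the Kirchhoff Laplacian.

\begin{defn}
A \emph{half-bound state} is a bounded solution of $\psi''=V\psi$ with $B\psi=0$. These solutions form the space $\Psi_V$. Each of them is constant on $[b,\infty)$, so the map $\ell\psi=\psi(b)$ is injective on $\Psi_V$. Its range $\cR_V\subset\Comp^n$ is the \emph{resonant space}.
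\end{defn}

Two Hermitian forms on $\Psi_V$, neither of which depends on $b$, govern the limit:
\begin{align}
\nu(\psi,\chi)&=\int_0^1\la\kappa\psi,\chi\ra\,dt-\la K\ell\psi,\ell\chi\ra,\label{Nu}\\
\mu(\psi,\chi)&=\int_0^b\la U\psi,\chi\ra\,dt
+\int_1^b\big(\la K\psi,\chi\ra-\la K\ell\psi,\ell\chi\ra\big)\,\frac{dt}{t}.\label{Mu}
\end{align}
Write $\tau\phi=-\phi''+Q\phi$. Let $\cW_Q$ consist of all $\phi\in L^2(\cG)$ such that $\phi$, $\phi'$ are locally absolutely continuous on $(0,\infty)$ and $\tau\phi\in L^2(\cG)$. We use the quasi-derivative
\[
\phi^{[1]}(x)=\phi'(x)-\ln x\,K\phi(x).
\]
By Lemma~\ref{LemOuter} below, the limits $\phi(0)$ and $\phi^{[1]}(0)$ exist for $\phi\in\cW_Q$, and $\phi(x)=\phi(0)+O(x^{1/2})$. Hence $\phi^{[1]}(0)$ is also the limit of $\phi'(x)-\ln x\,K\phi(0)$, which is how it is defined in \cite{G}.

\begin{defn}
The operator $\cH$ is the restriction of $\tau$ to those $\phi\in\cW_Q$ for which there is $\psi\in\Psi_V$ with
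\begin{equation}\label{VC}
\phi(0)=\ell\psi,\qquad \la\phi^{[1]}(0),\ell\chi\ra=\mu(\psi,\chi)\quad\text{for all }\chi\in\Psi_V.
\end{equation}
\end{defn}

\begin{thm}\label{ThmMain}
The operator $\cH$ is self-adjoint. If the balance condition $\nu=0$ holds, then $H_\eps\to\cH$ in the norm resolvent sense as $\eps\to0$.
\end{thm}

\begin{thm}\label{ThmRate}
If $\nu=0$, there is a constant $C$ such that
\[
\|(H_\eps-\zeta)^{-1}-(\cH-\zeta)^{-1}\|\le C\,\frac{(1+|\zeta|)^2}{|\Im\zeta|^2}\,\eps^{1/2}
\]
for all $\zeta\in\Comp\setminus\Real$ and $0<\eps\le1/(2b)$.
\end{thm}

\subsection{The matrix form of the vertex conditions}
Choose a basis $\psi^{(1)},\dots,\psi^{(r)}$ of $\Psi_V$. Let $L$ be the matrix with columns $\ell\psi^{(j)}$, put $L^+=(L^*L)^{-1}L^*$, and let $M$ and $N$ have the entries $m_{ij}=\int_0^b\la U\psi^{(j)},\psi^{(i)}\ra\,dt$ and $n_{ij}=\int_0^1\la\kappa\psi^{(j)},\psi^{(i)}\ra\,dt$. In this notation we recover \cite[Theorem~1]{G}.

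\begin{cor}\label{CorMatrix}
Let $V=0$ on $(1,\infty)$, or let $K=0$. If $\cR_V\subset\ker(NL^+-L^*K)$, then $H_\eps$ converges in the norm resolvent sense to the restriction of $\tau$ to
\[
\{\phi\in\cW_Q\colon \phi(0)\in\cR_V,\ \ ML^+\phi(0)-L^*\phi^{[1]}(0)=0\}.
\]
\end{cor}

\begin{proof}
Since $\cR_V$ is the range of $L$ and $L^+L$ is the identity, the inclusion means $N=L^*KL$, that is, $\nu=0$. The second integral in \eqref{Mu} vanishes, so $m_{ij}=\mu(\psi^{(j)},\psi^{(i)})$. If $\phi(0)=\ell\psi$, then $L^+\phi(0)$ is the coordinate vector of $\psi$. Now take $\chi=\psi^{(i)}$, $i=1,\dots,r$, in \eqref{VC}.
\end{proof}

In \cite{G} this statement is made for arbitrary compact supports. It is proved for $U$ and $V$ supported in $[0,1]$, which is said there (Section~4.1) to be no restriction. In general, however, the entries of $M$ must be replaced by $\mu(\psi^{(j)},\psi^{(i)})$, as the following example shows.

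Take $q_k=1$, $\kappa=1$ on $(0,1)$, $U=0$ and $V=p''/p$ on every edge, where $p\ge1$ is smooth, $p=1$ outside $(1,2)$ and $p\not\equiv1$. Then $\Psi_V$ is spanned by $(p,\dots,p)$, and $\nu=0$, $M=0$. By Theorem~\ref{ThmMain}, the limit conditions are continuity at the vertex and
\[
\sum_{k=1}^n\phi_k^{[1]}(0)=\gamma\phi_1(0),\qquad \gamma=n\int_1^2\big(p(t)^2-1\big)\frac{dt}t>0,
\]
whereas $M$ would give $\gamma=0$. The two operators differ, because $(\phi(0),\phi^{[1]}(0))$ takes all values in $\Comp^{2n}$ on $\cW_Q$ (see the proof of Lemma~\ref{LemSA}).

\subsection{The rate of convergence}
Exner and Manko \cite{EM} obtained the order $\eps^{1/2}$ in a model without the Coulomb term. With that term, \cite[Theorem~2]{G} gives the bound $C(1+|\Im\zeta|^{-1})\eps^{1/4}$. Theorem~\ref{ThmRate} improves this for every fixed $\zeta$.

The further assertion in \cite{G} that this $C$ is independent of $\zeta$ cannot be retained. Let $n=2$, so that $\cG=\Real$. Let $K$, $\kappa$, $V$ vanish, and let $-U$ be the indicator of $(-1,1)$. Then $\cH e^{-|x|}=-e^{-|x|}$. On the other hand, for nonzero $\phi\in W_2^2(\Real)$,
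\[
\|\phi'\|^2+\|\phi\|^2-2|\phi(x)|^2=\int_{-\infty}^x|\phi'-\phi|^2\,dt+\int_x^\infty|\phi'+\phi|^2\,dt>0.
\]
Averaging over $|x|<\eps$ gives $((H_\eps+1)\phi,\phi)>0$, so $-1$ is not an eigenvalue of $H_\eps$. Take $\zeta=-1+i\eta$, multiply the asserted bound by $\eta$ and let $\eta\to+0$. The spectral theorem yields $1\le C\eps^{1/4}$, which fails for small $\eps$.

\subsection{Regularizations that violate the balance condition}
Put
\[
\Psi_0=\{\psi\in\Psi_V\colon \nu(\psi,\chi)=0\text{ for all }\chi\in\Psi_V\}.
\]
Define $\cH_0$ in the same way as $\cH$, but with both $\psi$ and $\chi$ in \eqref{VC} taken from $\Psi_0$.

\begin{thm}\label{ThmGeneral}
For all $K$, $\kappa$, $U$ and $V$, the operator $\cH_0$ is self-adjoint and $H_\eps\to\cH_0$ in the norm resolvent sense as $\eps\to0$.
\end{thm}

For the line and $b=1$, this limit appears in \cite[Theorem~1]{G19}. On a star graph, if $V=0$ and $\sum_k q_k\ne\sum_k\int_0^1\kappa_k\,dt$, then $\Psi_0=\{0\}$ and $\cH_0$ is the direct sum of the Dirichlet operators on the edges. In \cite[Theorem~3]{G} this sum is shown to be the only possible limit, while convergence is left open and suspected to fail. Theorem~\ref{ThmGeneral} shows that it holds.

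\section{Self-adjointness of the limit operator}\label{SecSA}

We use Gronwall's inequality in the following form: if $Y'=AY+F$ on $[x,c]$ with integrable $A$ and $F$, then
\begin{equation}\label{Gronwall}
|Y(x)|\le\Big(|Y(c)|+\int_x^c|F|\,dt\Big)\exp\int_x^c|A|\,dt.
\end{equation}
The first lemma will be applied to $\cH$ with $s=0$ and to $H_\eps$ with $s=b\eps$.

\begin{lem}\label{LemOuter}
Let $0\le s<1$, let $\phi$, $\phi'$ be locally absolutely continuous on $(s,\infty)$, and let $\|\phi\|_{L^2(s,\infty)}+\|\tau\phi\|_{L^2(s,\infty)}\le1$. Then $\phi$ and $\phi'$ tend to zero at infinity, the pair $Y=(\phi,\phi^{[1]})^T$ has a limit $Y(s)$, and
\[
|Y(x)|\le C,\qquad |Y(x)-Y(s)|\le C(x-s)^{1/2}\qquad\text{for }s\le x\le1,
\]
where $C$ depends only on $K$.
\end{lem}

\begin{proof}
On $(1,\infty)$ the potential $Q$ is bounded, so the $L^2$-norms of $\phi$ and $\phi''$ are at most $C$. Thus $\|\phi\|_{W_2^2(1,\infty)}\le C$, which gives the decay at infinity and $|Y(1)|\le C$. With $\sigma=K\ln x$, differentiation shows that
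\[
Y'=AY-\begin{pmatrix}0\\ \tau\phi\end{pmatrix},\qquad
A=\begin{pmatrix}\sigma& I\\ -\sigma^2&-\sigma\end{pmatrix}\in L^2(0,1).
\]
By \eqref{Gronwall}, $|Y|\le C$ on $(s,1]$. The system now gives $\|Y'\|_{L^2(s,1)}\le C$, and the remaining claims follow from the Cauchy--Schwarz inequality.
\end{proof}

For two such functions $y$ and $z$, integration by parts gives Green's formula
\begin{equation}\label{Green}
\int_s^\infty\big(\la\tau y,z\ra-\la y,\tau z\ra\big)\,dx=\la y^{[1]}(s),z(s)\ra-\la y(s),z^{[1]}(s)\ra.
\end{equation}
Indeed, for $s>0$ the logarithmic terms on the right cancel, and the case $s=0$ follows by passing to the limit.

The next lemma is the usual argument with Lagrangian subspaces; compare \cite{KS} and \cite[Section~3]{G}.

\begin{lem}\label{LemSA}
The operators $\cH$ and $\cH_0$ are self-adjoint.
\end{lem}

\begin{proof}
Every vector of $\Comp^{2n}$ occurs as the data $(\phi(0),\phi^{[1]}(0))$ of some $\phi\in\cW_Q$. To see this, solve $Y'=AY$ on $[0,1]$ with that initial value, and multiply the first component by a smooth function equal to $1$ near $0$ and to $0$ for $x\ge1/2$.

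The data allowed by \eqref{VC} form a subspace $\Lambda$ of dimension $n$, since $\phi(0)\in\cR_V$ determines the projection of $\phi^{[1]}(0)$ onto $\cR_V$ and leaves its projection onto $\cR_V^\perp$ free. The right-hand side of \eqref{Green} with $s=0$ is a nondegenerate form on $\Comp^{2n}$. It vanishes on $\Lambda\times\Lambda$ because $\mu$ is Hermitian. By counting dimensions, $\Lambda$ is its own annihilator.

Testing with $C_0^\infty(0,\infty)$-functions shows that $\cH^*$ is a restriction of $\tau|_{\cW_Q}$. By \eqref{Green}, a function of $\cW_Q$ lies in $\dmn\cH^*$ exactly when its data annihilate $\Lambda$. Hence $\cH^*=\cH$. For $\cH_0$, replace $\cR_V$ by $\ell\Psi_0$.
\end{proof}

\section{Proof of Theorems~\ref{ThmMain} and~\ref{ThmRate}}\label{SecProof}

From now on $s=b\eps$, so that $W_\eps=Q$ on $(s,\infty)$. Unless stated otherwise, constants, including those in the $O$-symbols, depend only on $K$, $\kappa$, $U$, $V$ and $b$.

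\subsection{Distance to the half-bound states}
For a bounded potential $T$ and $w\in W_2^2(0,b)$, inequality \eqref{Gronwall} applied to $(w,w')^T$ gives
\begin{equation}\label{Cauchy}
\|w\|_{C^1[0,b]}\le C\big(|w(b)|+|w'(b)|+\|w''-Tw\|_{L^1(0,b)}\big),
\end{equation}
where $C$ depends only on $b$ and on a bound for $|T|$.

\begin{lem}\label{LemInner}
Let $u\in W_2^2(0,b)$ and $Bu=0$. Then there is $\psi\in\Psi_V$ such that
\[
\max_{[0,b]}|u-\psi|\le C\delta,\qquad\text{where }\ \delta=|u'(b)|+\|u''-Vu\|_{L^1(0,b)}.
\]
\end{lem}

\begin{proof}
Let $Z$ be the $n$-dimensional space of solutions of $v''=Vv$ with $v'(b)=0$, equipped with the norm of $C^1[0,b]$. Take $v\in Z$ with $v(b)=u(b)$. By \eqref{Cauchy}, $\|u-v\|_{C^1[0,b]}\le C\delta$, and therefore $|Bv|=|B(v-u)|\le C\delta$. The kernel of $B|_Z$ is $\Psi_V$. As $Z$ is finite-dimensional, the distance from $v$ to this kernel is at most $C|Bv|$.
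\end{proof}

\subsection{Approximate vertex conditions}
The following lemma does not assume $\nu=0$. When $\nu=0$, it says that the functions of $\dmn H_\eps$ satisfy \eqref{VC} at the point $s$, up to $O(\eps^{1/2})$.

\begin{lem}\label{LemKey}
Let $y\in\dmn H_\eps$ and $\|y\|+\|H_\eps y\|\le1$. Then $y=O(1)$ on $[0,s]$, $y^{[1]}(s)=O(1)$, and there is $\psi\in\Psi_V$ such that $y(s)=\ell\psi+O(\eps^{1/2})$ and
\begin{equation}\label{ApproxVC}
\la y^{[1]}(s),\ell\chi\ra=\nu(\psi,\chi)\ln\eps+\mu(\psi,\chi)+O(\eps^{1/2})|\ell\chi|
\quad\text{for all }\chi\in\Psi_V.
\end{equation}
\end{lem}

\begin{proof}
The function $u(t)=y(\eps t)$ satisfies $Bu=0$ and
\begin{equation}\label{Scaled}
u''-Vu=\eps(P_\eps u-h)\quad\text{on }(0,b),
\end{equation}
where
\[
h(t)=\eps\,(H_\eps y)(\eps t),\qquad
P_\eps(t)=U(t)+\begin{cases}\kappa(t)\ln\eps,& t<1,\\ K/t,& t>1.\end{cases}
\]
Here $P_\eps=O(|\ln\eps|)$ and $\|h\|_{L^1(0,b)}=\|H_\eps y\|_{L^1(0,s)}\le s^{1/2}$.

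By Lemma~\ref{LemOuter}, $y(s)$ and $y^{[1]}(s)$ are $O(1)$. Hence $u(b)=O(1)$ and $u'(b)=\eps y'(s)=O(\eps|\ln\eps|)$. Estimate \eqref{Cauchy} with $T=V+\eps P_\eps$ shows that $u=O(1)$ on $[0,b]$. The right-hand side of \eqref{Scaled} is therefore $O(\eps|\ln\eps|)$ in $L^1(0,b)$, and Lemma~\ref{LemInner} provides $\psi\in\Psi_V$ with
\begin{equation}\label{Close}
u=\psi+O(\eps|\ln\eps|)\quad\text{on }[0,b].
\end{equation}
At $t=b$ this gives the claim about $y(s)$.

Now take the inner product of \eqref{Scaled} with $\chi\in\Psi_V$ and integrate by parts. The terms at $0$ vanish because $Bu=B\chi=0$. Since $\chi''=V\chi$ and $\chi'(b)=0$, the left-hand side becomes $\la u'(b),\ell\chi\ra=\eps\la y'(s),\ell\chi\ra$. Consequently,
\[
\la y^{[1]}(s),\ell\chi\ra=\int_0^b\la P_\eps u-h,\chi\ra\,dt-\ln s\,\la Ku(b),\ell\chi\ra.
\]
We have $\max|\chi|\le C|\ell\chi|$ by \eqref{Cauchy}. So, in view of \eqref{Close}, dropping $h$ and replacing $u$ by $\psi$ changes the right-hand side by $O(\eps^{1/2}+\eps\ln^2\eps)|\ell\chi|=O(\eps^{1/2})|\ell\chi|$. What remains is
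\[
\int_0^b\la P_\eps\psi,\chi\ra\,dt-\ln s\,\la K\ell\psi,\ell\chi\ra=\nu(\psi,\chi)\ln\eps+\mu(\psi,\chi),
\]
by \eqref{Nu}, \eqref{Mu} and the equality $\ln s=\ln\eps+\int_1^b dt/t$.
\end{proof}

\subsection{End of the proof}\label{SecEnd}
Let $y$ and $\psi$ be as in Lemma~\ref{LemKey}. Let $z\in\cW_Q$ satisfy $\|z\|+\|\tau z\|\le1$ and $z(0)=\ell\chi$ for some $\chi\in\Psi_V$. Both $y$ and $z$ are $O(1)$ on $[0,s]$. By the Cauchy--Schwarz inequality, this interval contributes $O(\eps^{1/2})$ to $(H_\eps y,z)$ and to $(y,\tau z)$. Using in turn \eqref{Green}, Lemma~\ref{LemOuter} for $z$, and Lemma~\ref{LemKey}, we get
\begin{equation}\label{Main}
\begin{aligned}
(H_\eps y,z)-(y,\tau z)
&=\la y^{[1]}(s),z(s)\ra-\la y(s),z^{[1]}(s)\ra+O(\eps^{1/2})\\
&=\la y^{[1]}(s),\ell\chi\ra-\la y(s),z^{[1]}(0)\ra+O(\eps^{1/2})\\
&=\nu(\psi,\chi)\ln\eps+\big[\mu(\psi,\chi)-\la\ell\psi,z^{[1]}(0)\ra\big]+O(\eps^{1/2}).
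\end{aligned}
\end{equation}
The first term in the last line is zero by the balance condition. If $z\in\dmn\cH$, the bracket is zero as well, since \eqref{VC} gives $\la z^{[1]}(0),\ell\psi\ra=\mu(\chi,\psi)$ and $\mu$ is Hermitian. By homogeneity,
\begin{equation}\label{FormEst}
|(H_\eps y,z)-(y,\cH z)|\le C\eps^{1/2}\big(\|y\|+\|H_\eps y\|\big)\big(\|z\|+\|\cH z\|\big)
\end{equation}
for all $y\in\dmn H_\eps$ and $z\in\dmn\cH$.

Given unit vectors $f,g\in L^2(\cG)$ and $\zeta\in\Comp\setminus\Real$, put $y=(H_\eps-\zeta)^{-1}f$ and $z=(\cH-\bar\zeta)^{-1}g$, as Lemma~\ref{LemSA} allows. Then
\[
(H_\eps y,z)-(y,\cH z)=(f,z)-(y,g)=\big((\cH-\zeta)^{-1}f-(H_\eps-\zeta)^{-1}f,\ g\big),
\]
and each of the last two factors in \eqref{FormEst} is at most $2(1+|\zeta|)/|\Im\zeta|$. Taking the supremum over $f$ and $g$ proves Theorems~\ref{ThmMain} and~\ref{ThmRate}. \qed

\section{Proof of Theorem~\ref{ThmGeneral}}\label{SecGeneral}

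Self-adjointness was shown in Lemma~\ref{LemSA}. Let $y$ and $\psi$ be as in Lemma~\ref{LemKey}. Since $y^{[1]}(s)$ and $\ell\psi$ are $O(1)$, formula \eqref{ApproxVC} gives
\[
|\nu(\psi,\chi)|\le C|\ln\eps|^{-1}|\ell\chi|\qquad\text{for all }\chi\in\Psi_V.
\]
The linear map $\psi\mapsto\nu(\psi,\cdot)$ on the finite-dimensional space $\Psi_V$ has kernel $\Psi_0$. Hence $\psi=\psi_0+O(|\ln\eps|^{-1})$ for some $\psi_0\in\Psi_0$.

Let $z\in\dmn\cH_0$ and $\|z\|+\|\cH_0z\|\le1$, so that $z(0)=\ell\chi$ with $\chi\in\Psi_0$. Formula \eqref{Main} was derived without the balance condition, and in it $\nu(\psi,\chi)=0$. The bracket is linear in $\psi$ and vanishes at $\psi_0$, by the vertex conditions for $z$. It is therefore $O(|\ln\eps|^{-1})$. Thus \eqref{FormEst} holds with $\cH_0$ in place of $\cH$ and $|\ln\eps|^{-1}$ in place of $\eps^{1/2}$. The last paragraph of Section~\ref{SecEnd} now yields
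\[
\|(H_\eps-\zeta)^{-1}-(\cH_0-\zeta)^{-1}\|\le C\,\frac{(1+|\zeta|)^2}{|\Im\zeta|^2}\,\frac1{|\ln\eps|},
\]
and the theorem follows. \qed

\end{document}
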